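\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\td}{\textup{Td}}
\newcommand{\wt}{\textup{wt}}
\newcommand{\MUm}{MU\langle 2m\rangle}
\newcommand{\BUm}{BU\langle 2m\rangle}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

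\title{Almost complex manifolds with vanishing low Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the Euler characteristic $\chi$ and the signature $\sigma$ of a closed almost complex $n$--manifold with $b_i=0$ for $0<i<2m$. For $n=4m>4$, Su proved that both are even and bounded their 2--adic orders from below. We find the exact minimal orders in that case. We then remove the restriction on the dimension: both orders always exceed $m-2\log_2 n$, and $\chi$ and $\sigma$ are even unless $2^{m+1}$ divides $n$. The first dimension with odd $\chi$ does grow exponentially in $m$, since we construct examples below dimension $4m^38^m$. Finally, we show that for every $r$ there is an $r$--connected closed almost complex manifold of signature $1$. This answers Hoekzema's question of whether an $8$--connected, or a $4$--orientable, closed manifold can have odd Euler characteristic.
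\end{abstract}

\maketitle

\section{introduction}

Let $M^n$ be a closed connected smooth manifold of positive dimension, with Betti numbers $b_i$, Euler characteristic $\chi$ and, when it is oriented, signature $\sigma$. We call $M$ \emph{rationally $r$--connected} if $b_i=0$ for $0<i\leq r$. This puts no condition on the fundamental group beyond $b_1=0$. We write $\nu_p$ for the $p$--adic order and $\wt(k)$ for the sum of the binary digits of $k$.

Which values can $\chi$ and $\sigma$ take on a rationally $(2m-1)$--connected almost complex manifold? Sullivan's rational surgery \cite{Sul77}, worked out for almost complex manifolds by Milivojevi\'c \cite{Mil21} and Su \cite{Su22}, turns this into a question about Chern numbers. The first dimension in which a product of Chern classes can be nonzero is $n=4m$, where $b_i=0$ except for $i=0,n/2,n$. Earlier work has concentrated on this case.

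In \cite{AM19}, Albanese and Milivojevi\'c proved that $b_{n/2}=1$ forces $n$ to be a power of two. Hu \cite{Hu21} and Su \cite{Su22} independently excluded every $n>4$. Su proved more generally that $\chi$ and $\sigma$ are even when $n=4m>4$, and gave the bounds
\begin{equation}\label{su-bounds}
\begin{array}{lll}
\nu_2(\sigma)\geq 4k-2\nu_2(k)-3, & \nu_2(\chi)\geq 4k-2\nu_2(k)-2\wt(k)-2 & (n=8k),\\[2pt]
\nu_2(\sigma)\geq 4k+4, & \nu_2(\chi)\geq 4k-2\wt(k) & (n=8k+4).
\end{array}
\end{equation}
In \cite{LL24}, Li and Lin extended the evenness of $\sigma$ to stably almost complex manifolds whose only possibly nonzero Chern numbers are $c_{n/2}$ and one product $c_ic_{n/2-i}$. These results all concern manifolds with at most two nonzero Chern numbers.

In \cite{Hoe20}, Hoekzema considered the parity of $\chi$ under a mod $2$ hypothesis. A manifold is \emph{$k$--orientable} if $w_i=0$ for $0<i<2^k$, and she showed that $\chi$ is then even unless $2^{k+1}$ divides $n$. The four projective planes give odd examples for $k\leq 3$. She asked whether a $4$--orientable manifold, and in particular an $8$--connected one, can have odd Euler characteristic. The question for all $k\geq4$ appears as \cite[Open Question 2.30]{HSV25}.

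In this paper we make \eqref{su-bounds} exact, extend the divisibility and parity theorems to all dimensions, and show by examples how far the parity theorem can go. The examples answer Hoekzema's question for every $k$.

In section \ref{sec:2}, we use surgery to pass from complex cobordism classes to highly connected almost complex manifolds. In section \ref{sec:3}, we derive integrality relations that involve only the top Chern number and hold in every dimension. In section \ref{sec:4}, we solve Su's relations in dimension $4m$. In section \ref{sec:5}, we construct classes with odd Euler characteristic as determinants attached to the formal group law of complex cobordism, and we lift their powers to highly connected manifolds with the nilpotence theorem. The main results are the following.

\begin{maintheorem}[Theorems \ref{thm-div} and \ref{thm-parity}]\label{mainA}
Let $M^n$ be a closed almost complex manifold of any dimension, with $b_{2j}=0$ for $0<j<m$. Then
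\[
\nu_2(\chi),\ \nu_2(\sigma)\ \geq\ m-2\nu_2\binom{n/2+m-1}{m}\ >\ m-2\log_2n .
\]
Moreover, $\chi$ and $\sigma$ are even unless $n$ is divisible by $2^{\kappa(m)+1}$, where
\[
\kappa(m)=\max\{i+\nu_2(i): 1\leq i\leq m\}\geq m.
\]
\end{maintheorem}

Su's parity theorem is the case $n=4m$, since $\kappa(m)+1>\nu_2(4m)$ for $m>1$.

\begin{maintheorem}[Theorems \ref{thm-8k} and \ref{thm-8k+4}]\label{mainB}
Let $k\geq1$. Put $\varepsilon_k=1$ if $k$ is a power of two and $\varepsilon_k=0$ otherwise. Among closed almost complex $n$--manifolds with $b_i=0$ except for $i=0,n/2,n$, the smallest $2$--adic orders that occur are exactly
\[
\begin{array}{lll}
\nu_2(\sigma)=4k-2\nu_2(k)-3, & \nu_2(\chi)=4k-2\nu_2(k)-2\wt(k)-2+\varepsilon_k & (n=8k),\\[2pt]
\nu_2(\sigma)=4k+3, & \nu_2(\chi)=4k-2\wt(k) & (n=8k+4).
\end{array}
\]
Among the simply connected ones the minima are the same, except that $4k+3$ becomes $4k+4$.
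\end{maintheorem}

In particular, the bound $\nu_2(\sigma)\geq4k+4$ in \eqref{su-bounds} does not hold for arbitrary fundamental group; see Remark \ref{rmk-pi1}.

\begin{maintheorem}[Theorems \ref{thm-rational} and \ref{thm-integral}]\label{mainC}
Let $m\geq2$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item There is a power of two $n_0<4m^38^m$ such that every positive multiple of $n_0$ is the dimension of a simply connected, rationally $(2m-1)$--connected, closed almost complex manifold with odd $\chi$ and $\sigma$.
\item There is a $(2m-1)$--connected closed almost complex manifold of positive dimension with $\sigma=1$. Hence for every $k$ there is a $k$--orientable closed manifold with odd Euler characteristic.
\end{enumerate}
\end{maintheorem}

Thus the least dimension $n(m)$ of a rationally $(2m-1)$--connected almost complex manifold with odd Euler characteristic satisfies
\[
2^{m+1}\leq n(m)<4m^38^m .
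\]
We do not determine $n(m)$ for $m\geq3$, and our proof of (ii) gives no bound on the dimension.

\section{Realizing cobordism classes by highly connected manifolds}\label{sec:2}

Let $\Omega_*(m)\subset\Omega^U_*$ consist of the classes for which every Chern number containing one of $c_1,\ldots,c_{m-1}$ is zero. Tangential and normal Chern classes give the same condition. A stably almost complex manifold with $b_{2j}=0$ for $0<j<m$ represents an element of $\Omega_*(m)$. We write $\BUm$ for the $(2m-1)$--connected cover of $BU$ and $\MUm$ for its Thom spectrum.

We use two classical facts. First, a connected stably almost complex manifold $M^{2d}$ satisfies $c_d[M]\equiv\chi(M)\pmod 2$, and if $c_d[M]=\chi(M)$ it has an almost complex structure compatible with its orientation (\cite[Theorem 1.1]{Sut65}, \cite[Theorem 1.7]{Tho67}). Second, if $4\mid d$, every element of $\Omega_{2d}(2)$ comes from $\Omega^{SU}_{2d}$ (\cite[Theorem 1]{Sto66}).

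The following is a variant of the realization theorem of \cite{Sul77,Mil21,Su22}, in which only the connectivity is prescribed and a finite fundamental group is allowed.

\begin{proposition}\label{realization}
Let $m\geq2$, $d\geq2m$ and $X\in\Omega_{2d}(m)$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $X$ is represented by a rationally $(2m-1)$--connected stably almost complex manifold $M$.
\item If $4\mid d$, then $M$ can be chosen simply connected. If $X$ comes from $\pi_{2d}\MUm$, then $M$ can be chosen $(2m-1)$--connected.
\item If $d>2m$, then in each case $M$ can also be chosen to have an almost complex structure compatible with its orientation.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G=SU$ if $4\mid d$ and $G=U$ otherwise, so that $X$ comes from $\pi_{2d}MG$. Let $\mathcal B$ be the homotopy fiber of the map $BG\to\prod_jK(\Q,2j)$ given by the classes $c_j$ with $j<m$, where $j=1$ is omitted if $G=SU$. The group $\pi_i\mathcal B$ is torsion for $i<2m$. The group $\pi_1\mathcal B$ is $\Q/\Z$ for $G=U$ and trivial for $G=SU$.

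The fiber of $\mathcal B\to BG$ is $\prod_jK(\Q,2j-1)$. By the Serre spectral sequence, $\mathcal B\to BG$ is an isomorphism on mod $p$ homology for every $p$, and
\[
H^*(\mathcal B;\Q)=H^*(BG;\Q)/(c_j:j<m).
\]
The cofiber $C$ of the map of Thom spectra $M\mathcal B\to MG$ is therefore connective with uniquely divisible homology, so $\pi_*C=H_*(C;\Q)$. The hypothesis on the Chern numbers says that $X$ maps to zero in this group. Hence $X$ is represented by a manifold $M$ whose normal map lifts to $\mathcal B$.

Surgery below the middle dimension makes $M$ connected. For $i<d$ it also kills any finite set of elements in the kernel of $\pi_iM\to\pi_i\mathcal B$, without changing the lower homotopy groups \cite[\S3]{Kre99}. The image of $\pi_1M$ is finite, so the kernel on $\pi_1$ is finitely generated and can be killed. After that $\pi_1M$ is finite and all $\pi_iM$ are finitely generated. We kill the kernels for $i=2,\ldots,2m-1$ in turn. Now $\pi_iM$ embeds in $\pi_i\mathcal B$ for $i<2m$, so it is finite. The universal cover of $M$ is rationally $(2m-1)$--connected, and by transfer so is $M$. This proves (i) and the first half of (ii). For the second half, do the same surgeries over $\BUm$.

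For (iii), take connected sums with $S^{2m}\times S^{2d-2m}$ or $S^{2m+1}\times S^{2d-2m-1}$, given bounding stable complex structures. This changes $\chi(M)$ by $+2$ or $-2$, and it preserves the cobordism class and the connectivity. So we can arrange $\chi(M)=c_d[M]$.
\end{proof}

\section{Integrality relations for the top Chern number}\label{sec:3}

In this section $M$ is almost complex of dimension $n=2d$, and $[M]\in\Omega_{2d}(m)$ with $1\leq m\leq d$. Both conditions follow from the hypothesis of Theorem \ref{mainA}. Let $x_1,\ldots,x_d$ be the Chern roots and let $Q(x)=x/(1-e^{-x})$. Hirzebruch's genus
\[
\chi_y=\Big\langle\prod_{i=1}^dQ(x_i)(1+ye^{-x_i}),[M]\Big\rangle
\]
lies in $\Z[y]$ by the Riemann--Roch integrality theorem, and its value at $y=1$ is $\sigma$ \cite{Hir66}. It is well known that its first Taylor coefficients at $y=-1$ involve few Chern numbers \cite{LW90,Sal96}. Under our hypothesis they have a closed form. Put $h(t)=t/\log(1+t)$.

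\begin{proposition}\label{taylor}
We have $\chi_{-1-t}\equiv\chi\cdot h(t)^d\pmod{t^{m+1}}$. In particular, the coefficients of $\chi\cdot h(t)^d$ are integers up to degree $m$.
\end{proposition}

\begin{proof}
Write $1+t=e^{-z}$, so that $h(t)=Q(z)^{-1}$. For $y=-1-t$ we have $1+ye^{-x}=(x+z)/Q(x+z)$. Define $g_j(z)$ by
\[
\log\frac{Q(x)Q(z)}{Q(x+z)}=\sum_{j\geq1}g_j(z)x^j .
\]
Each $g_j(z)$ is divisible by $z$. With $S_j=\sum_ix_i^j$,
\[
\chi_{-1-t}=h(t)^d\Big\langle\Big(\sum_{k=0}^dc_{d-k}z^k\Big)\exp\Big(\sum_{j\geq1}g_j(z)S_j\Big),[M]\Big\rangle .
\]
The term $k=0$ contributes $\chi$ to the bracket. The terms $0<k<m$ contribute nothing, since $S_j$ is a polynomial in $c_1,\ldots,c_j$. A term with $k\geq m$ is divisible by $z^{k+1}$.
\end{proof}

The identity $\log(1+2u)=\frac12\log(1+4u(1+u))$ gives
\begin{equation}\label{factor}
h(2u)^{-1}=(1+u)K(u),\qquad K(u)=\sum_{k\geq0}\frac{(-4u(1+u))^k}{k+1}.
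\end{equation}
The $k$--th summand has degree $2k$ and is divisible by $2^k$ over $\Z_{(2)}$. So the coefficient of $u^i$ in $K(u)$ has $2$--adic order at least $i/2$, and the same holds for $K(u)^d$.

\begin{theorem}\label{thm-div}
Both $\nu_2(\chi)$ and $\nu_2(\sigma)$ are at least $m-2\nu_2\binom{d+m-1}{m}$, which exceeds $m-2\log_2n$.
\end{theorem}

\begin{proof}
Write $h(2u)^d=\sum h_ju^j$. By \eqref{factor} the $h_j$ are $2$--integral. Suppose $\chi\neq0$ and put $\nu=\nu_2(\chi)$. Proposition \ref{taylor} gives
\[
\nu_2(h_j)\geq\max\{0,j-\nu\}\geq(j-\nu)/2\qquad(j\leq m).
\]
Comparing the coefficients of $u^m$ in $(1+u)^{-d}=h(2u)^dK(u)^d$, we get $\nu_2\binom{d+m-1}{m}\geq(m-\nu)/2$. This is the bound for $\chi$.

Setting $t=-2$ in the integer polynomial $\chi_{-1-t}$ gives
\[
\sigma\equiv\chi\sum_{j\leq m}(-1)^jh_j\pmod{2^{m+1}},
\]
so $\nu_2(\sigma)\geq\min\{\nu_2(\chi),m+1\}$. Finally, a prime power dividing $\binom{d+m-1}{m}$ is at most $d+m-1<n$.
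\end{proof}

\begin{theorem}\label{thm-parity}
If $\chi$ or $\sigma$ is odd, then $2^{\kappa(m)+1}$ divides $n$.
\end{theorem}

\begin{proof}
Since $\sigma\equiv\chi\pmod2$, the number $\chi$ is odd. By Proposition \ref{taylor}, $h(t)^d$ is $2$--integral up to degree $m$. This is the condition found by Atiyah and Todd \cite{AT60} for sections of complex Stiefel fibrations, and $2^{\kappa(m)}$ is the $2$--part of their number $M_{m+1}$. We include a short proof that it divides $d$.

Write $d\log h(t)=\sum_{j\geq1}\lambda_jt^j$ and put $s=\nu_2(d)$. By \eqref{factor}, the logarithmic derivative of $h(2u)$ is congruent to $(1+u)^{-1}$ modulo $2$, so all its coefficients are $2$--adic units. Hence
\[
\nu_2(\lambda_j)=s-j-\nu_2(j).
\]
Suppose this is negative for some $j\leq m$, and let $i$ be the least such index. Consider $h(t)^d=\prod_j\exp(\lambda_jt^j)$ modulo $t^{i+1}$.

If $j<i/2$, then $\nu_2(\lambda_j)>\nu_2(\lambda_{2j})\geq0$, so the $j$--th factor is $2$--integral. If $i/2<j<i$, the factor is $1+\lambda_jt^j$, which is also $2$--integral. So, modulo $\Z_{(2)}$, the coefficient of $t^i$ is $\lambda_i$ if $i$ is odd, and $\lambda_i+\lambda_{i/2}^2/2$ if $i$ is even. In the even case
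\[
\nu_2(\lambda_{i/2}^2/2)-\nu_2(\lambda_i)=s-\nu_2(i/2)\geq i/2>0 .
\]
In both cases the coefficient is not $2$--integral, which is a contradiction. Thus $s\geq\kappa(m)$.
\end{proof}

\section{Manifolds with $b_i=0$ except for $i=0,n/2,n$}\label{sec:4}

Let $n=4m$ with $m\geq3$. Let $B_j$ be the Bernoulli numbers, so that $B_2=1/6$ and $B_3=0$, and put $t_j=B_j/j!$ and $\beta_j=B_j/j$. By \cite[Proposition 2]{Su22}, the numbers $x=c_m^2$ and $\chi=c_{2m}$ are the Chern numbers of an element of $\Omega_{4m}(m)$ if and only if the following three numbers are integers:
\begin{gather*}
\ell=\frac{x}{2[(m-1)!]^2},\qquad w=\frac{x-2\chi}{2(2m-1)!}-\frac{t_m\,x}{(m-1)!},\qquad
\td=\tfrac12t_m^2x-\tfrac12t_{2m}(x-2\chi).
\end{gather*}
In terms of $\ell$ and $w$,
\begin{align}
\chi&=[(m-1)!]^2\left[\Big(1-\binom{2m}{m}B_m\Big)\ell-\frac m2\binom{2m}{m}w\right],\label{chi}\\
\td&=\beta_m(\beta_m-2\beta_{2m})\ell-\beta_{2m}w,\label{todd}\\
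\sigma&=2^{2m+1}\left[(2^m-1)^2\beta_m^2\,\ell-(2^{2m-1}-1)\td\right].\label{sigma}
\end{align}
The last formula is the signature theorem with $\chi$ eliminated, as in \cite[Lemmas 2.1 and 2.2]{Hu21} and \cite[\S4.3]{Su22}. By \cite[Theorems 5 and 6]{Su22}, a pair $(\sigma,\chi)$ with $\chi>2$ belongs to a simply connected almost complex $4m$--manifold with $b_i=0$ except for $i=0,2m,4m$ if and only if:
\begin{itemize}
\item $\chi\geq|\sigma|+2$;
\item the pair arises from integers $\ell,w,\td$ as above, with $\td$ even when $m$ is odd.
\end{itemize}

Write $|\beta_{2m}|=N/J$ in lowest terms. Recall von Staudt's theorems: for even $j>0$, the number $pB_j$ is $p$--integral, $\nu_p(\beta_j)=-1-\nu_p(j)$ if $(p-1)\mid j$, and $\nu_p(\beta_j)\geq0$ otherwise.

\subsection{Dimension $8k$}\hfill

The key point is that the integrality of $\td$ puts no restriction on $\ell$.

\begin{lemma}\label{bernoulli}
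Let $m\geq4$ be even. There is an integer $w_0$ such that, for integers $\ell$ and $w$, the number \eqref{todd} is an integer if and only if $w\equiv w_0\ell\pmod J$.
\end{lemma}

\begin{proof}
We use the following congruence, which goes back to Carlitz \cite{Car53}:
\begin{equation}\label{carlitz}
pB_j\equiv p-1\pmod{p^{\nu_p(j)+1}}\qquad\text{for even } j\geq4\text{ with }(p-1)\mid j .
\end{equation}
To check it, use the power sum formula
\[
\sum_{a=1}^{p-1}a^j=pB_j+\sum_{i=2}^{j}\frac{j\,p^i}{i(i+1)}\binom{j-1}{i-1}\,pB_{j-i}.
\]
Modulo $p^{\nu_p(j)+1}$, each $a^j$ is $1$. Each term of the last sum is $0$, because $\nu_p(i(i+1))\leq i-1$.

It suffices to show that $J\beta_m(\beta_m-2\beta_{2m})\in\Z$. By von Staudt, $J$ times either of the factors $\beta_m$ and $\beta_m-2\beta_{2m}$ is an integer. So we need only that, for each $p$, one of them is $p$--integral. If $(p-1)\nmid m$, the first one is. If $(p-1)\mid m$, the second one equals $(B_m-B_{2m})/m$ and is $p$--integral by \eqref{carlitz}.
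\end{proof}

\begin{theorem}\label{thm-8k}
An almost complex $8k$--manifold with $b_i=0$ except for $i=0,4k,8k$ satisfies
\[
\nu_2(\sigma)\geq4k-2\nu_2(k)-3,\qquad\nu_2(\chi)\geq4k-2\nu_2(k)-2\wt(k)-2+\varepsilon_k .
\]
For every $k\geq1$, some simply connected such manifold attains both bounds.
\end{theorem}

\begin{proof}
For $k=1$, both numbers are even by Theorem \ref{thm-parity}, and $(\sigma,\chi)=(2,6)$ occurs by \cite[Proposition 7]{Su22}. Now let $m=2k\geq4$. Since $\nu_2(\beta_m)=-2-\nu_2(k)$, formula \eqref{sigma} gives the first bound, with equality when $\ell$ is odd.

We have $\nu_2([(m-1)!]^2)=4k-2\nu_2(k)-2\wt(k)-2$ and $\nu_2\binom{2m}{m}=\wt(k)$. If $\wt(k)\geq2$, the bracket in \eqref{chi} is congruent to $\ell$ modulo $2$. If $k$ is a power of two, then $(1+T)^{2m}\equiv(1+T^{m/2})^4\pmod8$, so $\binom{2m}{m}\equiv6\pmod8$. Also $2B_m\equiv1\pmod8$ by \eqref{carlitz}. The bracket is then congruent to $2\ell$ modulo $4$. This gives the second bound, again with equality when $\ell$ is odd.

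By Lemma \ref{bernoulli} we may take $\ell=1$ and let $w\to-\infty$ with $w\equiv w_0\pmod J$. Then $\chi\to+\infty$ and
\[
\frac{|\sigma|}{\chi}\longrightarrow\frac{2^{2m+1}(2^{2m-1}-1)|B_{2m}|}{(2m)!}<2\zeta(2m)\Big(\frac2\pi\Big)^{2m}<1 .
\]
So $\chi\geq|\sigma|+2$ eventually holds, and the pair is realized.
\end{proof}

\subsection{Dimension $8k+4$}\hfill

\begin{theorem}\label{thm-8k+4}
Let $k\geq1$, let $N$ be the numerator of $|B_{4k+2}|/(4k+2)$, and put $\Sigma=2^{4k+3}(2^{4k+1}-1)N$. Consider almost complex $(8k+4)$--manifolds with $b_i=0$ except for $i=0,4k+2,8k+4$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item They all satisfy $[(2k)!]^2\mid\chi$ and $\Sigma\mid\sigma$.
\item A pair $(\sigma,\chi)$ belongs to a simply connected one if and only if $[(2k)!]^2\mid\chi$, $2\Sigma\mid\sigma$ and $\chi\geq|\sigma|+2$.
\item There is one with $\sigma=\Sigma$.
\end{enumerate}
\end{theorem}

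\begin{proof}
Here $m=2k+1$ and $B_m=0$. So
\[
\chi=[(m-1)!]^2\ell-(2m-1)!\,w,\qquad\td=-\beta_{2m}w,\qquad\sigma=-2^{2m+1}(2^{2m-1}-1)\td .
\]
The integer values of $\td$ are the multiples of the odd number $N$. For each fixed $w$, the values of $\chi$ are all the multiples of $[(m-1)!]^2$. This proves (i) and (ii).

For (iii), apply Proposition \ref{realization}(i) to a class with $\td=-N$. This gives a stably almost complex manifold $M_1$ with the required Betti numbers and with signature $\Sigma$. Since $m$ is odd, $\widetilde{KO}(S^{2m})$ is finite. So $S^{2m}$ carries complex bundles with $c_m\neq0$ that are stably trivial as real bundles. It follows that $S^{2m}\times S^{2m}$ has stable complex structures with arbitrarily large $c_{2m}$.

Choose one for which $M_2=M_1\#(S^{2m}\times S^{2m})$ has $c_{2m}[M_2]\geq\chi(M_2)$. Then add copies of $S^{2m}\times S^{2m}$ with a bounding structure until equality holds. The result is almost complex, and its signature is still $\Sigma$.
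\end{proof}

Since $N$ is odd and $\nu_2([(2k)!]^2)=4k-2\wt(k)$, this completes the proof of Theorem \ref{mainB}.

\begin{remark}\label{rmk-pi1}
The bound $\nu_2(\sigma)\geq4k+4$ is stated in \cite[Theorem 12]{Su22} for arbitrary fundamental group. Its proof uses the evenness of the Todd genus of an $SU$ manifold. That argument is valid when $M$ is simply connected, but in general $c_1$ may be a nonzero torsion class. Part (iii) shows that a factor $2$ can then be lost.
\end{remark}

\section{Highly connected manifolds with odd Euler characteristic}\label{sec:5}

Fix $m\geq2$ and a prime $p$. Let $q$ be the largest power of $p$ dividing
\[
(m-1)!\cdot\operatorname{lcm}\{(p+1)^j-1:0<j<m\}.
\]
For $p=2$ we have $\nu_2((m-1)!)\leq m-2$ and $\nu_2(j)+1\leq\nu_2(3^j-1)\leq\nu_2(j)+2$. Therefore
\begin{equation}\label{qsize}
m\leq q<m2^m\qquad(p=2).
\end{equation}

\subsection{A virtual bundle over $\CP^\infty$}\hfill

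Let $L$ be the canonical line bundle. The next lemma is an elementary form of the $J$--group calculation of Adams and Walker \cite{AW65}.

\begin{lemma}\label{bundle}
There are finitely many signs $\epsilon_i$ and positive integers $a_i$, $k_i$, with $k_i\equiv1\pmod p$, such that
\[
\xi=qL+\sum_i\epsilon_i(L^{k_ia_i}-L^{a_i})
\]
is congruent to $q$ modulo $(L-1)^m$ in $\Z[L]$.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal generated by $L-1$ in $\Z[L]/(L-1)^m$, and let $\psi^k$ be the ring endomorphism $L\mapsto L^k$. We must show that $q(L-1)$ lies in the sum of the groups $(\psi^k-1)\mathfrak a$ over positive $k\equiv1\pmod p$. This can be checked after localizing at each prime $p'$.

Put $x=\log L$. The powers $x^j$ with $0<j<m$ form a basis of $\mathfrak a\otimes\Q$, and $\psi^kx^j=k^jx^j$. If $p'\neq p$, take $k$ divisible by $p'$. Then $\det(\psi^k-1)$ is prime to $p'$, so $\psi^k-1$ is onto after localizing. If $p'=p$, put
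\[
\eta=\sum_{0<j<m}\frac{q}{(p+1)^j-1}\cdot\frac{x^j}{j!}.
\]
Then $(\psi^{p+1}-1)\eta=q(L-1)$. We have $x^j/j!=\sum_{i<m}s(i,j)(L-1)^i/i!$, where the Stirling numbers $s(i,j)$ are integers. So $\eta\in\mathfrak a_{(p)}$ by the choice of $q$.
\end{proof}

\subsection{Rationally connected examples}\hfill

Let $F(s,t)=\sum\alpha_{ij}s^it^j$ be the formal group law of complex cobordism, with $k$--series $[k](t)$ and exponential $f(x)$. We use the following standard facts \cite[Part II]{Ada74}. The $\alpha_{ij}$ generate the ring $\Omega^U_*$. If $x/f(x)=\exp(\sum_j\theta_jx^j)$, then $\Omega^U_*\otimes\Q=\Q[\theta_1,\theta_2,\ldots]$, and each class satisfies
\[
X=\Big\langle\prod_i\frac{x_i}{f(x_i)},[X]\Big\rangle=\Big\langle\exp\Big(\sum_j\theta_jS_j\Big),[X]\Big\rangle .
\]
Consequently
\begin{equation}\label{Lambda}
\Omega_*(m)=\Omega_*^U\cap\Lambda,\qquad\text{where }\Lambda=\Q[\theta_m,\theta_{m+1},\ldots].
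\end{equation}

Put $A=\Omega^U_*\otimes\Z_{(p)}$. Let $\fI\subset A$ be the ideal of classes whose Chern numbers are all divisible by $p$. The ring $A/\fI$ embeds in $H_*(MU;\F_p)$, over which $F$ is isomorphic to the additive law. So $[k](t)\equiv t\pmod{\fI}$ whenever $k\equiv1\pmod p$. With the data of Lemma \ref{bundle}, define
\begin{equation}\label{E}
E(t)=t^q\prod_i\left(\frac{[k_ia_i](t)}{[a_i](t)}\right)^{\epsilon_i}.
\end{equation}
Each quotient is the series $[k_i](s)/s=k_i+\cdots$ evaluated at $s=[a_i](t)$. Hence $E(t)$ is $t^q$ times a unit of $A[[t]]$, and $E(t)\equiv t^q\pmod{\fI}$.

Put $u=E(s)$ and $v=E(t)$. Then $A[[s,t]]$ is a free module of rank $q^2$ over $A[[u,v]]$, with basis $s^it^j$ for $0\leq i,j<q$. For integers $a,b\geq0$, let
\begin{equation}\label{norm}
\cN_{a,b}(u,v)=\det\Big(\text{multiplication by }E\big(F([a](s),[b](t))\big)\Big)\in A[[u,v]] .
\end{equation}
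The coefficient of $u^iv^j$ is homogeneous of dimension $2q(i+j-q^2)$. Let $\Gamma\subset A$ be the subring generated by all these coefficients. The construction is modeled on the multivalued formal groups of Buchstaber and Novikov \cite{BN71}.

\begin{proposition}\label{Gamma}
The ring $\Gamma$ has the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\Gamma\subset\Omega_*(m)\otimes\Z_{(p)}$.
\item For each homogeneous $X\in\Omega^U_*$, the power $X^{q^3}$ is congruent modulo $\fI$ to an element of $\Gamma$ of the same dimension.
\item $\Gamma$ contains a class of positive dimension whose signature is prime to $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $\xi=\sum_{e\geq1}n_eL^e$. Lemma \ref{bundle} says that $\sum n_e=q$ and that $\sum n_ee^j=0$ for $0<j<m$. Therefore
\[
E(f(x))=\prod_ef(ex)^{n_e}=\Big(\prod_ee^{n_e}\Big)x^q\exp\Big(-\sum_{j\geq m}\theta_jx^j\sum_en_ee^j\Big)\in\Lambda[[x]].
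\]
Over $A\otimes\Q$, substitute $s=f(x)$ and $t=f(y)$. Then $u$, $v$ and the multiplier $E(f(ax+by))$ all lie in $\Lambda[[x,y]]$. This ring is free over $\Lambda[[u,v]]$ on the monomials $x^iy^j$ with $i,j<q$. Computing the determinant in this basis gives $\cN_{a,b}\in\Lambda[[u,v]]$. Now apply \eqref{Lambda}.

(ii) Modulo $\fI$ we have $p=0$, $u=s^q$ and $v=t^q$. So
\[
E(F(s,t))\equiv F(s,t)^q\equiv\sum\alpha_{ij}^qu^iv^j ,
\]
which acts as a scalar. Hence $\cN_{1,1}\equiv\sum\alpha_{ij}^{q^3}u^{q^2i}v^{q^2j}$. This proves (ii) for the generators $\alpha_{ij}$. The general case follows because $X\mapsto X^{q^3}$ is a ring homomorphism modulo $p$.

(iii) For $p=2$, apply (ii) to $\CP^2$ and use that the signature has the parity of the top Chern number. For odd $p$, apply the signature $A\to\F_p$. It carries $F$ to $(s+t)/(1+st)$, so it carries $[p](s)$ to
\[
\frac{(1+s)^p-(1-s)^p}{(1+s)^p+(1-s)^p}=s^p .
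\]
Thus $E([p](s))$ becomes $u^p$ times a unit, and $\cN_{p,0}$ becomes $u^{pq^2}$ times a unit. The coefficient of $u^{pq^2}$ in $\cN_{p,0}$ therefore has signature prime to $p$. Its dimension is $2q^3(p-1)$.
\end{proof}

\begin{theorem}\label{thm-rational}
Let $p=2$ and $n_0=4q^3$, so that $n_0<4m^38^m$. Every positive multiple of $n_0$ is the dimension of a simply connected, rationally $(2m-1)$--connected, closed almost complex manifold with odd $\chi$ and $\sigma$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{Gamma}(ii) to $(\CP^2)^j$ and clear the odd denominator. By Proposition \ref{Gamma}(i), this gives an element of $\Omega_{2d}(m)$ with $d=2q^3j$ and with odd top Chern number. By \eqref{qsize}, $4\mid d$ and $d>2m$. Proposition \ref{realization} now provides the manifold.
\end{proof}

\begin{example}
For $m=2$, the divisibility $16\mid n$ in Theorem \ref{thm-parity} is optimal. Consider $\det(\alpha_{ij})_{0\leq i,j\leq3}\in\Omega^U_{16}$. Substituting $s=f(x)$ and $t=f(y)$ in $F$, and multiplying by $e^{\theta_1x}e^{\theta_1y}$, changes this coefficient matrix only by unitriangular factors. The resulting series $e^{\theta_1(x+y)}f(x+y)$ does not involve $\theta_1$, so the class lies in $\Omega_{16}(2)$. Expanding $(s+t)/(1+st)$ shows that its signature is $1$. Its powers give rationally $3$--connected almost complex manifolds of signature $1$ in all dimensions divisible by $16$.
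\end{example}

\subsection{Integrally connected examples}\hfill

Let $R$ be the $p$--completion of the commutative ring spectrum $\MUm$. Since $\MUm$ has finite type, $\pi_*R=\pi_*\MUm\otimes\Z_p$. We show that a power of each homogeneous element of $\Gamma$ comes from $\pi_*R$. The first step places $\Gamma$ on the zero line of the Adams--Novikov spectral sequence of $R$.

\begin{lemma}\label{primitive}
Every homogeneous element of $\Gamma$ is the image, under the product map $MU\wedge R\to MU^\wedge_p$, of an element of $\pi_*(MU\wedge R)$ on which the two unit maps to $\pi_*(MU\wedge MU\wedge R)$ agree.
\end{lemma}

\begin{proof}
The virtual bundle $\xi-q$ is trivial on $\CP^{m-1}$, which is the $(2m-1)$--skeleton of $\CP^\infty$. So its classifying map lifts to $\BUm$. This gives a Thom class for $\xi$ in $R$--cohomology that maps to the usual one in $MU^\wedge_p$--cohomology.

The fiberwise $k$--th power map $L^a\to L^{ka}$ has degree $k$ on the fiber spheres. For $k$ prime to $p$ it is therefore a $p$--local equivalence of stable spherical fibrations. It pulls the $MU$ Thom class of $L^{ka}$ back to $[ka](t)/[a](t)$ times that of $L^a$, as one sees on the zero section. These maps and their inverses identify the $p$--local spherical fibrations of $\xi$ and $qL$.

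Transport the Thom class of $\xi$ to $qL$ and restrict it to the zero section. We obtain a class $\widetilde E\in R^{2q}(\CP^\infty)$ whose image in $MU^\wedge_p$--cohomology is \eqref{E}.

Let $R\to R'$ be a ring map to a complex oriented homotopy commutative ring spectrum, with orientation $t$. Two Thom classes of $qL$ differ by a unit, so $\widetilde E$ becomes $t^q$ times a unit. Definition \eqref{norm} therefore makes sense over the even part of $\pi_*R'$. Here the free module is the even $R'$--cohomology of $\CP^\infty\times\CP^\infty$. The classes $u$, $v$ and the multiplier are the pullbacks of $\widetilde E$ along the maps classifying $L_1$, $L_2$ and $L_1^aL_2^b$.

The orientation enters only in the choice of a basis, so the determinant does not depend on it. The coefficients of $\cN_{a,b}$ are thus natural for all ring maps under $R$. Apply this to the product map $MU\wedge R\to MU^\wedge_p$ and to the two maps $MU\wedge R\to MU\wedge MU\wedge R$.
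\end{proof}

The second step bounds the length of the differentials. The next lemma plays the role of Wood's equivalence $ko\wedge C\eta\simeq ku$; see \cite{Car24} for a general study of such equivalences. Let $\Sph$ be the sphere spectrum.

\begin{lemma}\label{wood}
There is a finite skeleton $Z$ of $MU$ such that the bottom cell $\Sph\to R\wedge Z$ extends over $MU$.
\end{lemma}

\begin{proof}
We use coefficients in $\F_p$. Let $\cA$ be the Steenrod algebra and $\cE\subset\cA$ the exterior algebra on the Milnor primitives. Put $\cP=\cA/\!/\cE=H^*BP$. Its dual is $\cP_*=\F_p[\zeta_1,\zeta_2,\ldots]$, where $\zeta_i$ is Milnor's polynomial generator, squared if $p=2$.

For a Thom spectrum $T$ of a complex virtual bundle, with Thom class $U$, dualizing $\phi\mapsto\phi U$ gives a map $H_*T\to\cP_*$. For $MU$ this is a surjective ring homomorphism. The total operation multiplies the Thom class of a line bundle with first Chern class $x$ by
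\[
\gamma(x)=1+\sum_{i\geq1}\zeta_ix^{p^i-1}.
\]

\emph{Step 1: a spectrum with $\cP$ acting freely on its bottom class.} The virtual bundles $\xi-q$ and $\prod_{j=1}^m(L_j-1)$ define a map to $BU$ from
\[
Y=(\CP^\infty/\CP^{m-1})\vee(\CP^\infty)^{\wedge m}.
\]
Since $Y$ is $(2m-1)$--connected, the map lifts to $\BUm$. Extend it to a loop map $\Omega\Sigma Y\to\BUm$, and let $T$ be its Thom spectrum. Then $T$ maps to $R$, has finite type, and has homology only in even degrees. The image $D$ of $H_*T$ in $\cP_*$ is a subalgebra.

Pull back to $\CP^\infty$ and to $(\CP^\infty)^m$. Since $\gamma(k_ia_ix)=\gamma(a_ix)$, we see that $D$ contains all the coefficients of
\[
\gamma(x)^q\qquad\text{and}\qquad\prod_{S\subset\{1,\ldots,m\}}\gamma\Big(\sum_{j\in S}x_j\Big)^{(-1)^{m-|S|}} .
\]
The first series shows that $\zeta_i^q\in D$ for every $i$.

Now take the part of the second series of degree $p^i-1$ in the $x_j$. Modulo decomposables of $\cP_*$, it is $\zeta_i$ times the sum of those terms of $(x_1+\cdots+x_m)^{p^i-1}$ that involve every variable. If $i\geq m$, distribute the $i$ digits of $p^i-1$ in base $p$ among the $m$ exponents so that each gets at least one. By Lucas' theorem the resulting monomial has coefficient $1$. So for $i\geq m$ the algebra $D$ contains $\zeta_i$ plus a polynomial in $\zeta_1,\ldots,\zeta_{i-1}$.

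It follows that $\cP_*$ is generated as a $D$--module by the finitely many monomials in $\zeta_1,\ldots,\zeta_{m-1}$ with exponents below $q$. Choose a skeleton $Z$ of $MU$, with even cells, such that the image of $H_*Z$ contains these monomials. Put $W=T\wedge Z$. By the Cartan formula, $H_*W\to\cP_*$ is onto. Dually, the map $\cP\to H^*W$, $\phi\mapsto\phi U$, is injective.

\emph{Step 2: a map from $BP$.} The algebra $\cP$ is an increasing union of finite Hopf algebras, so it is injective among bounded below graded $\cP$--modules \cite[Chapter 13, Theorem 12]{Mar83}. Hence there is an $\cA$--linear map $\rho:H^*W\to\cP$ with $\rho(U)=1$.

We realize $\rho$ with the Adams spectral sequence for maps $BP\to W^\wedge_p$. Since $\cP$ is injective and $\cA$ is free over $\cE$, its $E_2$ term is
\[
\operatorname{Ext}^{s}_{\cA}(H^*W,\cP)\cong\operatorname{Hom}_{\cP}\big(\operatorname{Tor}^{\cE}_s(\F_p,H^*W),\cP\big).
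\]
The generators of $\cE$ have odd degree, so they act trivially on $H^*W$. Thus $\operatorname{Tor}_s$ is concentrated in internal degrees congruent to $s$ modulo $2$. The $E_2$ term therefore vanishes in odd total degree, and the spectral sequence collapses. It converges conditionally because $W$ is connective of finite type, so the collapse makes it converge strongly \cite[Theorem 7.1]{Boa99}.

Hence $\rho$ is induced by a map $BP\to W^\wedge_p$, whose degree on the bottom cell is a $p$--adic unit. Divide by this unit, and compose with $MU\to BP$ and with $W^\wedge_p\to R\wedge Z$.
\end{proof}

The argument that powers survive follows the pattern of \cite{HS98,MNN19}.

\begin{proposition}\label{powers}
For every homogeneous $X\in\Gamma$, some power $X^{p^e}$ lies in the image of $\pi_*R\to\Omega^U_*\otimes\Z_p$. In particular, it is congruent modulo $p$ to a class coming from $\pi_*\MUm$.
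\end{proposition}

\begin{proof}
Let $I$ and $I'$ be the fibers of $\Sph\to MU$ and $\Sph\to Z$. The map $MU\to MU\wedge Z$ is split injective, so $I'\to\Sph$ becomes null after smashing with $MU$. The nilpotence theorem \cite[Theorem 1(ii)]{DHS88} says that a map out of a finite spectrum with this property has a null smash power. Choose $k$ such that $(I')^{\wedge k}\to\Sph$ is null.

By Lemma \ref{wood}, the composite $I\to\Sph\to R\wedge Z$ is null. So $I\to\Sph\to R$ lifts to $R\wedge I'$. Taking $k$--th smash powers and multiplying in $R$, we find that $I^{\wedge k}\to\Sph\to R$ is null. Its $R$--linear extension
\begin{equation}\label{null}
I^{\wedge k}\wedge R\longrightarrow R
\end{equation}
is then null as well.

The tower $\{I^{\wedge s}\wedge R\}$ gives the Adams--Novikov spectral sequence of $R$. It is a spectral sequence of graded commutative $\Z_{(p)}$--algebras from $E_2$ on \cite[\S2.3]{Rav86}. The groups $E_2^{s,*}$ with $s>0$ are torsion, because the rationalization of $R$ is an $MU$--module.

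By Lemma \ref{primitive}, $X$ is the image of an element $x\in E_2^{0,*}$ of even degree. Suppose that a power $y$ of $x$ survives to $E_r$, and choose $a$ with $p^ad_ry=0$. Then
\[
d_r(y^{p^a})=p^ay^{p^a-1}d_ry=0 .
\]
So some power $x^{p^e}$ survives to $E_{k+1}$. This means that its boundary in $\pi_*(I\wedge R)$ lifts to $\pi_*(I^{\wedge(k+1)}\wedge R)$. Since \eqref{null} is null, the boundary is zero, and $x^{p^e}$ comes from $\pi_*R$.
\end{proof}

\begin{theorem}\label{thm-integral}
For every $m\geq2$ there is a $(2m-1)$--connected closed almost complex manifold of positive dimension with signature $1$. Moreover, every closed manifold of positive dimension has a Cartesian power that is unoriented cobordant to a $(2m-1)$--connected almost complex manifold.
\end{theorem}

\begin{proof}
By Propositions \ref{Gamma}(iii) and \ref{powers}, for each prime $p$ the ring $\pi_*\MUm$ has an element of positive dimension whose signature is prime to $p$. Finitely many of these signatures have greatest common divisor $1$. After passing to powers, we may assume that the corresponding elements have a common dimension greater than $4m$. An integer combination of them then has signature $1$, and Proposition \ref{realization} gives the manifold.

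For the second statement, let $V$ be a closed manifold. By Milnor \cite{Mil65}, $V\times V$ is unoriented cobordant to a stably almost complex manifold $X$. Take $p=2$. By Propositions \ref{Gamma}(ii) and \ref{powers}, a power of $X$ has the same Chern numbers modulo $2$ as an element of $\pi_*\MUm$. Hence the two have the same Stiefel--Whitney numbers. Pass to a further power of dimension greater than $4m$ and apply Proposition \ref{realization}.
\end{proof}

A manifold of signature $1$ has odd Euler characteristic, and a $(2m-1)$--connected manifold is $k$--orientable when $2^k\leq2m$. This completes the proof of Theorem \ref{mainC}.

\begin{remark}
Two quantitative questions remain. We do not know whether, for $m\geq3$, the condition $2^{\kappa(m)+1}\mid n$ of Theorem \ref{thm-parity} is sufficient for an odd example when $n$ is large. We also have no estimate for the exponent $e$ in Proposition \ref{powers}. In particular, we do not decide whether a $4$--orientable manifold with odd Euler characteristic exists in dimension $32$, the first dimension allowed by \cite{Hoe20}.
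\end{remark}

\end{document}
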